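\documentclass[onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Crossover Edgeworth Expansion: Uniform Corrections through the
Gauss-L\'evy Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fractional Edgeworth expansion for a sum of $n$ power-law variables slows
down without bound as the tail index $\alpha$ approaches $2$. We construct an
expansion that does not. Its terms form a family of special functions that
depend on $\alpha$ and on one running parameter. For symmetric densities with a
convergent tail series in even inverse powers, we prove that $M$ orders
approximate the density of the sum with relative error $O((\ln^2n/n)^M)$. The
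bound is uniform on the whole real line, and uniform in $\alpha$ on compact
subsets of $(0,4)$. With $M$ proportional to $n$ the relative error is
exponentially small. At $\alpha=2$ and fixed $M$ it is asymptotic to
$[(\ln\ln n)^2/2n]^M/M!$. We also prove that near $\alpha=2$ no fractional
Edgeworth approximation with a bounded number of terms can do better than a
power of $1/\ln n$, however its parameters are tuned. A version in total
variation covers asymmetric and more general tails. We give explicit formulas
for the total momentum of atoms under Sisyphus cooling.
\end{abstract}

\maketitle

\section{Introduction}

A macroscopic observable is often a sum of $n$ independent microscopic
contributions. When their common probability density function (PDF) has a
power-law tail, $w(x)\sim A_0|x|^{-1-\alpha}$, the index $\alpha$ selects the
limit law of the sum. It is Gaussian for $\alpha\ge2$ and L\'evy stable for
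$\alpha<2$ \cite{GK}. In practice $n$ is finite, and $\alpha$ may be a control
parameter, as it is for atoms in an optical lattice \cite{Douglas}. One then
needs corrections to the limit law that stay accurate while $\alpha$ is swept
from one regime to the other.

At a fixed $\alpha\neq2$ such corrections are known. Expansions around a stable
law go back to Cram\'er and others \cite{Cramer,CW}, and Lam et al.\ \cite{Lam}
extended the Edgeworth series to power-law tails with a finite variance. Hazut,
Medalion, Kessler and Barkai \cite{HMKB} combined both regimes in a formal
fractional Edgeworth expansion, and found that its convergence becomes very slow
near $\alpha=2$. Chiarini, Jara and Ruszel \cite{CJR} proved finite-order
expansions of this type for lattice variables with a fixed $\alpha<2$. They also
improved the rate by convolving either the summand or the stable law with a
finite-variance law. Approximations that reach into the tails have been studied
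in Refs.~\cite{Nagaev,Vinogradov}, and recently by Burov \cite{Burov}, whose
hierarchy assumes a finite variance and involves convolutions with the full PDF
$w$.

At $\alpha=2$ the convergence to the Gaussian is logarithmically slow
\cite{KK,BG}. It can be accelerated by Lambert scaling \cite{Zarfaty}, whose
corrections are powers of $1/\ln n$. Stable laws with an $n$-dependent index
have been used for the same purpose \cite{dHPI}. To our knowledge, no expansion
in a fixed family of special functions has been shown to have an error that is a
power of $1/n$ uniformly through the transition.

In this article we construct such an expansion. We bound its relative error at
every order, uniformly in $x$ and $\alpha$, and find the exact size of the error
at the transition. We then prove that new special functions are unavoidable:
the fractional Edgeworth, Lambert and variable-index approximations all have an
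error of at least a power of $1/\ln n$ there.

Section~\ref{sec:old} recalls the fractional Edgeworth expansion and locates the
source of the slowing down. Section~\ref{sec:new} derives the crossover series
and states the theorems. Section~\ref{sec:atoms} applies them to cold atoms, and
Section~\ref{sec:summary} is a summary. The proofs are in the appendices.

\section{The Fractional Edgeworth Expansion near the Transition}
\label{sec:old}

Let $w_n$ be the PDF of the unnormalized sum of $n$ independent variables with a
symmetric PDF $w$. Let $\tilde w$ be the characteristic function, always written
for $k>0$. We use the notation
\begin{equation}
\delta=2-\alpha,\qquad
\cC f(z)=\frac1\pi\int_0^\infty f(q)\cos(qz)\,dq .
\end{equation}
For the PDFs considered below and small $\delta\ne0$, the characteristic
function begins with
\begin{equation}
\tilde w(k)=1-\frac A\delta\,k^\alpha+\Big(\frac A\delta-B\Big)k^2+\dots,
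\label{eq:two}
\end{equation}
where $A>0$ and $B$ stay finite as $\delta\to0$.

The fractional Edgeworth expansion \cite{HMKB} of $\tilde w^n$ keeps the lower of
these two powers in the exponent and expands in all the others. After rescaling,
its terms are the functions
\begin{equation}
T_{\beta,\gamma}=\cC\big[q^\gamma e^{-q^\beta}\big],\qquad \beta=\min(\alpha,2),
\end{equation}
together with logarithmic variants. Near the transition, the series advances in
powers of $n^{-|\delta|/\beta}$. This parameter is small only when
$\ln n\gg1/|\delta|$. Moreover, both coefficients in Eq.~(\ref{eq:two}) have a
pole at $\delta=0$, and the poles cancel only when the two terms are kept
together.

We therefore keep both terms in the exponent. This is a two-parameter truncation
of the classical accompanying law $\exp[n(\tilde w-1)]$ \cite{GK}.
Reference~\cite{CJR} does the same when the $k^2$ term in Eq.~(\ref{eq:two}) is
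negative, so that the result is a stable law convolved with a Gaussian. Near
$\alpha=2$, however, the two terms have opposite signs. The exponential then
grows at large $k$, and it is not a characteristic function.

\section{The Crossover Expansion}
\label{sec:new}

\subsection{The Crossover Series}

Fix $0<\alpha_0<2<\alpha_1<4$ and $K\ge2$. Let $\cW$ be the class of symmetric
PDFs $w\le K$ such that, for some $\alpha\in[\alpha_0,\alpha_1]$,
\begin{equation}
w(x)=\sum_{j\ge0}A_j|x|^{-1-\alpha-2j}\quad(|x|\ge K),\qquad
A_0\ge\frac1K,\qquad \sum_{j\ge0}|A_j|K^{-2j}\le K .
\label{eq:class}
\end{equation}
No regularity is required for $|x|<K$. For suitable $K$, the class contains the
Student and the symmetric Pareto PDFs with $\alpha\in[\alpha_0,\alpha_1]$.

We also fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on
$[0,\frac12]$ and $0$ on $[\frac34,\infty)$. Positive constants $c,C$ may change
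from line to line. They depend only on $\alpha_0,\alpha_1,K,\chi$, and on an
order of the expansion when that order is held fixed. They never depend on
$\alpha$, $w$, $n$ or $x$. The same applies to $O(\cdot)$, to $\asymp$, and to
the threshold in the standing assumption that $n$ is large.

Define the deformed logarithm
\begin{equation}
\ell(k)=\int_k^1t^{-1-\delta}dt=\frac{k^{-\delta}-1}{\delta},
\end{equation}
which is $\ln(1/k)$ at $\delta=0$, and let
$\sigma_s=\pi/[\Gamma(1+s)\sin(\pi s/2)]$. Formulas with a removable singularity
at $\delta=0$ are understood as limits.

\begin{lemma}\label{lem:cf}
For $w\in\cW$ and $k^2\le1/(2K^2)$,
\begin{equation}
\tilde w(k)=1-k^2E(k^2)-k^2\ell(k)F(k^2),
\label{eq:EF}
\end{equation}
where $E(u)$ and $F(u)$ are holomorphic and bounded by $C$ for
$|u|\le1/(2K^2)$. Their values at the origin are
\begin{equation}
A=F(0)=\delta\sigma_\alpha A_0\asymp1,\qquad
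B=E(0)=\frac12\int x^2\Big[w(x)-\frac{A_0\mathbf 1_{|x|>1}}{|x|^{1+\alpha}}\Big]dx
+A_0\Big(\sigma_\alpha-\frac1\delta\Big).
\label{eq:AB}
\end{equation}
\end{lemma}

The two terms of Eq.~(\ref{eq:two}) combine into
\begin{equation}
\psi(k)=k^2V(k),\qquad V(k)=B+A\ell(k).
\end{equation}
Substituting $k^2\ell=(\psi-Bk^2)/A$ in Eq.~(\ref{eq:EF}) and taking the
logarithm gives, for small $k$,
\begin{equation}
\ln\tilde w=-\psi+H(k^2,\psi),\qquad
H(u,y)=y+\ln\Big[1-uE(u)-\frac{(y-Bu)F(u)}{A}\Big].
\label{eq:H}
\end{equation}
The bracket is $1-y+O(|u|(|u|+|y|))$. Hence there are constants $r_0,C_0$ such
that $H$ is holomorphic for $|u|+|y|\le r_0$, with
\begin{equation}
|H(u,y)|\le C_0(|u|+|y|)^2 .
\label{eq:Hbound}
\end{equation}
As in the classical Edgeworth series \cite{Petrov}, but now in two variables,
define polynomials $P_r$ by
\begin{equation}
\exp\Big[\frac{H(tX,tY)}t\Big]=\sum_{r\ge0}t^rP_r(X,Y).
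\label{eq:P}
\end{equation}
Thus $P_0=1$, and $P_1=-\frac12Y^2-h_1XY-h_2X^2$ is the quadratic part of $H$,
with bounded $h_1,h_2$. For $r\ge1$ the monomials of $P_r$ have bounded
coefficients and degrees between $r+1$ and $2r$. The part of degree $2r$ is
$P_1^r/r!$.

Let $b$ be the largest solution of $n\psi(1/b)=1$, and put
\begin{equation}
\eps=nAb^{-\alpha},\qquad \mu=n/b^2 .
\end{equation}
Since $\ell(q/b)=\ell(1/b)+b^\delta\ell(q)$, the rescaled exponent is
\begin{equation}
\Psi(q)\equiv n\psi(q/b)=q^2\big[1+\eps\,\ell(q)\big].
\end{equation}
It depends on $w$ and $n$ only through $\alpha$ and $\eps$. Let $k_c$ be the zero
of the decreasing function $V$, with $k_c=\infty$ if there is none. Then
$q_c=bk_c$ is the zero of $1+\eps\ell$. Put $\chi_c(q)=\chi(q/q_c)$, which is
identically $1$ if $q_c=\infty$. The \emph{crossover functions} are
\begin{equation}
U_{ij}(z;\alpha,\eps)=\frac1\pi\int_0^\infty\cos(qz)\,q^{2i}\,\Psi(q)^j
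e^{-\Psi(q)}\chi_c(q)\,dq .
\end{equation}
Setting $t=1/n$ in Eq.~(\ref{eq:P}) and keeping $M$ orders gives the
\emph{crossover Edgeworth expansion}
\begin{equation}
w_{n,M}(x)=\frac1b\sum_{r=0}^{M-1}\frac{W_r(x/b)}{n^r},\qquad
W_r=\cC\big[\chi_c\,e^{-\Psi}P_r(\mu q^2,\Psi)\big].
\label{eq:series}
\end{equation}
Each $W_r$ is a finite linear combination of the $\mu^iU_{ij}$. The leading
order, $w_{n,1}(x)=U_{00}(x/b)/b$, requires only the three numbers
$\alpha,A,B$.

\subsection{Properties of $U_{ij}$}

For $\eps=\delta>0$ we have $\Psi=q^\alpha$ and $U_{ij}=T_{\alpha,2i+\alpha j}$.
For $\eps=0$ we have $\Psi=q^2$, and the $U_{ij}$ are Gauss-Hermite functions.
Differentiating $\eps=Ab^\delta/V(1/b)$ gives
\begin{equation}
\frac{d\eps}{d\ln b}=\eps(\delta-\eps).
\end{equation}
This has the form of the one-loop flow of a running coupling \cite{WF}. Its two
fixed points, L\'evy and Gaussian, collide at $\alpha=2$. The series of
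Section~\ref{sec:old} expands around the attracting fixed point, whereas
Eq.~(\ref{eq:series}) follows the flow.

No fractional derivatives are needed for the corrections. Regard the leading
order as a function of a continuous variable $n$,
\begin{equation}
G_n(x)=w_{n,1}(x)=\frac1\pi\int_0^\infty\cos(kx)\,e^{-n\psi(k)}\chi(k/k_c)\,dk .
\label{eq:G}
\end{equation}
Then $b^{-1}\mu^iU_{ij}(x/b)=(-n)^{i+j}\partial_x^{2i}\partial_n^jG_n(x)$.

To describe the shape of these functions, put
\begin{equation}
Z(z)=\frac{e^{-z^2/4}}{\sqrt{4\pi}},\qquad
\kappa=\tfrac12\min(\alpha_0,4-\alpha_1),\qquad
\omega(z)=(1+|z|)^{-1-\alpha-\kappa}.
\end{equation}

\begin{proposition}\label{prop:shape}
The following hold uniformly in $z\in\mathbb R$ and $w\in\cW$.

(a) For fixed $i,j$ with $m=i+j\ge2$, $U_{ij}=(-1)^mZ^{(2m)}+O(\eps\omega)$.

(b) Both $U_{00}(z)$ and $bw_n(bz)$ equal $Z(z)+\eps J(z)+O(\eps\omega(z))$.
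Here $J$ depends only on $\alpha$, $|J|\le C$, and
$J(z)=(A_0/A)|z|^{-1-\alpha}+O(\omega(z))$ for $|z|\ge1$.

(c) $bw_n(bz)\asymp e^{-z^2/4}+\eps(1+|z|)^{-1-\alpha}$.
\end{proposition}

In the original variable, the tail in (b) is the single big jump
$nA_0|x|^{-1-\alpha}$. At a fixed $\alpha$ this picture is classical
\cite{Nagaev}. What we need here is its uniformity through $\alpha=2$.

\subsection{Accuracy of the Expansion}

We measure the error relative to the exact PDF, on the whole line:
\begin{equation}
\cE_{n,M}=\sup_{x\in\mathbb R}\left|\frac{w_{n,M}(x)}{w_n(x)}-1\right|,
\qquad \Lambda=\ln(2/\eps).
\end{equation}
Appendix~\ref{app:cf} shows that $c\le\Lambda\le\ln n+C$, and that
$\Lambda\le\ln\ln n+C$ when $\alpha\le2$.

\begin{theorem}\label{thm:main}
The following hold uniformly over $w\in\cW$.

(i) For every fixed $M\ge1$,
\begin{equation}
\cE_{n,M}\le C_M\Big(\frac{\Lambda^2}{n}\Big)^M .
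\end{equation}

(ii) There are constants $c_*,C$, independent of $M$, such that
\begin{equation}
\cE_{n,M}\le n\Big(\frac{CM}{n}\Big)^M\qquad(1\le M\le c_*n).
\end{equation}
In particular, there are $c_1,c_2>0$ such that
$\cE_{n,\lfloor c_1n\rfloor}\le e^{-c_2n}$.
\end{theorem}

The logarithms in (i) are really present. They come from the region
$z^2/4\approx\Lambda$, where the Gaussian core meets the power-law tail.

\begin{theorem}\label{thm:sharp}
Fix $M$. Let $w\in\cW$ depend on $n$ in any way such that $\alpha\to2$. Then
\begin{equation}
\cE_{n,M}\sim\frac1{M!}\Big(\frac{\Lambda^2}{2n}\Big)^M .
\end{equation}
For $\alpha=2$ this reads $\cE_{n,M}\sim[(\ln\ln n)^2/2n]^M/M!$, whatever the
PDF. For a fixed $w\in\cW$ with $\alpha<2$, the error is of exact order
$n^{-M}$.
\end{theorem}

\subsection{Limits of the Fractional Series}

One might hope to repair the fractional series by retuning its parameters for
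each $n$. Call an integrable function $f$ an \emph{$N$-term fractional
approximation} if, for $k>0$,
\begin{equation}
\tilde f(k)=e^{-sk^\beta}\sum_jk^{\gamma_j}\pi_j(\ln k),\qquad
s\ge0,\quad0<\beta\le2,\quad\sum_j(1+\deg\pi_j)\le N,
\label{eq:frac}
\end{equation}
with real $\gamma_j$ and real polynomials $\pi_j$. This includes every symmetric
truncation of the series in Refs.~\cite{HMKB,Lam}. It also includes symmetric
stable laws of any index, and a Lambert-scaled Gaussian with finitely many
corrections.

\begin{theorem}\label{thm:nogo}
For every $N$ there is an exponent $L=L(N)$ with the following property. Fix
$\Omega>0$. If $w\in\cW$, $|\alpha-2|\le\Omega/\ln n$, and $n$ is large, then
every $N$-term fractional approximation satisfies
\begin{equation}
\int|w_n-f|\,dx\ge c_{N,\Omega}\,(\ln n)^{-L}.
\end{equation}
All the parameters in Eq.~(\ref{eq:frac}) may depend on $n$ and $w$.
\end{theorem}

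In the same window, the single term $G_n$ has
$\int|w_n-G_n|\,dx\le\cE_{n,1}=O((\ln\ln n)^2/n)$.

\subsection{Asymmetric and More General Tails}

The slowing down is also removed outside $\cW$. Following Ref.~\cite{HMKB}, we
now make the assumption directly on the characteristic function.

\begin{theorem}\label{thm:general}
Fix $K\ge2$, $\theta>0$ and $M\ge1$. Let $w\le K$ be a PDF, not necessarily
symmetric, with $\int|x|w\,dx\le K$. Suppose that for $0<k\le1/K$,
\begin{equation}
\ln\tilde w=-\psi-iA'k^\alpha+\rho_1+\rho_2,\qquad
|\rho_1|+k|\rho_1'|\le Kk^{2+\theta},\qquad
|\rho_2|+k|\rho_2'|\le Kk^{2+M\theta},
\end{equation}
where $\psi=k^2(B+A\ell)$ and the real constants satisfy $1/K\le A\le K$ and
$|B|,|A'|\le K$. Then there are $\delta_*,k_0,C>0$, depending only on
$K,\theta,M,\chi$, such that for $|\delta|\le\delta_*$ and large $n$ the real
function $f$ defined by
\begin{equation}
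\tilde f(k)=\chi(k/k_0)\,e^{-n\psi(k)-inA'k^\alpha}
\sum_{j<M}\frac{[n\rho_1(k)]^j}{j!}\qquad(k>0)
\end{equation}
satisfies $\int|w_n-f|\,dx\le Cn^{-M\theta/2}$.
\end{theorem}

In applications $\rho_1$ consists of finitely many terms of a generalized Taylor
series, with arbitrary powers above $2+\theta$ and logarithms, and $\rho_2$ is
the remainder.

\section{Example: Cold Atoms in an Optical Lattice}
\label{sec:atoms}

In the semiclassical model of Sisyphus cooling, the stationary momentum PDF is
$w(p)\propto(1+p^2)^{-1/(2D)}$, where $D$ is set by the lattice depth
\cite{Douglas,HMKB}. Here $\alpha=1/D-1$, and the transition is at $D=1/3$.
Expanding in $p^{-2}$ shows that one class $\cW$ contains all these PDFs with $D$
in a compact subinterval of $(1/5,1)$. With $\nu=\alpha/2$, the characteristic
function is \cite{HMKB}
\begin{equation}
\tilde w(k)=\Gamma(1-\nu)\sum_{m\ge0}\frac1{m!}
\left[\frac{(k/2)^{2m}}{\Gamma(m+1-\nu)}
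-\frac{(k/2)^{2m+\alpha}}{\Gamma(m+1+\nu)}\right].
\end{equation}
The terms in $k^\alpha$ and $k^2$ give
\begin{equation}
A=\frac{2^{1-\alpha}\Gamma(2-\nu)}{\Gamma(1+\nu)},\qquad
k_c=(2A)^{1/\delta},\qquad
\psi(k)=\frac{k^2}{2\delta}\Big[\Big(\frac{k_c}k\Big)^\delta-1\Big].
\end{equation}
The scale and the running parameter are then determined by
\begin{equation}
b^2=n\,\frac{(k_cb)^\delta-1}{2\delta},\qquad
\eps=\frac{\delta}{1-(k_cb)^{-\delta}} .
\end{equation}
The terms in $k^{2+\alpha}$ and $k^4$ give
\begin{equation}
\tilde w=1-\psi-\frac{k^2\psi}{2(2+\alpha)}-\frac{3k^4}{8(4-\alpha)(2+\alpha)}
+\dots,
\end{equation}
in which the poles at $\delta=0$ have cancelled. Hence the PDF of the total
momentum of $n$ atoms is
\begin{equation}
w_n=\left\{G_n-n\left[\frac{\partial_n^2}2
+\frac{\partial_x^2\partial_n}{2(2+\alpha)}
+\frac{3\,\partial_x^4}{8(4-\alpha)(2+\alpha)}\right]G_n\right\}
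\left[1+O\Big(\frac{\Lambda^4}{n^2}\Big)\right],
\label{eq:atoms}
\end{equation}
uniformly in $x$ and $D$, with $G_n$ given by Eq.~(\ref{eq:G}).

\subsection{The Transition Point}

At $D=1/3$ we find $k_c=2e^{1/2-\gamma_E}$, where $\gamma_E$ is Euler's constant,
and $\psi=\frac12k^2\ln(k_c/k)$. The equation for the scale becomes
$b^2=\frac n2\ln(k_cb)$, which is Lambert scaling \cite{KK,Zarfaty}, and
$\eps=1/\ln(k_cb)$. Equation~(\ref{eq:atoms}) has a relative error asymptotic to
$(\ln\ln n)^4/(8n^2)$.

The exponential rate in Theorem~\ref{thm:main} is the best this series can give.
Indeed, the transform of $w_{n,M}$ vanishes at $k_c$, while $\tilde w(k_c)>0$.
Therefore $\cE_{n,M}\ge\tilde w(k_c)^n$ for every $M$.

\subsection{The L\'evy and Gaussian Regimes}

The same formulas hold on both sides of the transition. At $D=11/30$, a slowly
converging case in Ref.~\cite{HMKB}, the fractional series advances in powers of
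$n^{-3/19}$. The crossover series advances in powers of $1/n$.

Reference~\cite{HMKB} measures convergence by the number $n^*$ of atoms needed to
bring the squared $L^2$ error below a threshold, for the sum divided by
$n^{1/\min(\alpha,2)}$. Lemma~\ref{lem:scale}(a,d) below gives
$b\ge cn^{1/\min(\alpha,2)}$, so by Proposition~\ref{prop:shape}(c) the PDF of
this normalized sum is bounded. The squared error is thus at most
$C\cE_{n,M}^2$. Already for the leading order, $n^*$ therefore stays bounded as
$D$ passes through $1/3$.

\section{Summary}
\label{sec:summary}

The slowing down at the Gauss-L\'evy transition comes from expanding around a
fixed point, and no bounded number of fractional terms can overcome it. Keeping
the two competing powers of $k$ in one exponent leads instead to a series in
$1/n$, whose terms are ordinary derivatives of one crossover function. Its
relative error is controlled in the center and in the tails, uniformly in the
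tail index, and is exponentially small at a suitable order.

The relative error bounds were proved for the class (\ref{eq:class}) with
$\alpha<4$. For more general tails we obtained bounds in total variation near
$\alpha=2$. The constants in the upper bounds, and the exponent $L(N)$ in the
lower bound, have not been evaluated.

\appendix

\section{The Characteristic Function and the Scale}
\label{app:cf}

\subsection{Proof of Lemma \ref{lem:cf}}

For $R>0$ and $s>0$ not an even integer,
\begin{equation}
2\int_R^\infty\frac{1-\cos kx}{x^{1+s}}\,dx
=\sigma_sk^s+2\sum_{m\ge1}\frac{(-1)^mR^{2m-s}k^{2m}}{(2m)!\,(2m-s)} .
\label{eq:pareto}
\end{equation}
For $s<2$ this follows by subtracting the integral over $(0,R)$ from the standard
integral over $(0,\infty)$. It extends to the other $s$ by analytic continuation.

Take $s=\alpha+2j$, $R=K$ and $u=k^2$. Since $k^s=u^{j+1}(1+\delta\ell)$, the
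right side is
\begin{equation}
\delta\sigma_s\,u^{j+1}\ell(k)+\sum_{m\ge1}e_{jm}u^m .
\label{eq:pareto2}
\end{equation}
Let $\delta_1=\max(2-\alpha_0,\alpha_1-2)<2$. For $m\ne j+1$ we have
$|2m-s|\ge2-\delta_1$, so $|e_{jm}|\le CK^{2m-2j}$. The remaining coefficient is
\[
e_{j,j+1}=\sigma_s-\frac{2(-1)^jK^\delta}{(2j+2)!\,\delta},\qquad
\sigma_s=\frac{(-1)^j\pi}{\Gamma(2j+3-\delta)\sin(\pi\delta/2)} .
\]
Its poles at $\delta=0$ cancel. Thus $e_{j,j+1}$ and $\delta\sigma_s$ are
holomorphic for $|\delta|<2$. They are bounded on the circle $|\delta|=\delta_1$
uniformly in $j$, hence also inside it. By continuity, Eq.~(\ref{eq:pareto2})
holds at $\delta=0$ too.

Multiply by $A_j$, sum over $j$, and add $\int_{-K}^K(1-\cos kx)w\,dx$. By
Eq.~(\ref{eq:class}), the coefficients of $u^m$ and of $u^m\ell$ are at most
$CK^{2m}$. This proves Eq.~(\ref{eq:EF}) and the bounds on $E$ and $F$. The
coefficients with $m=1$ give Eq.~(\ref{eq:AB}). \qed

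\subsection{Bounds on the Exponent}

Put $a=\alpha_0/2$ and $\eps(k)=Ak^{-\delta}/V(k)=2-k\psi'(k)/\psi(k)$, so that
$\eps=\eps(1/b)$.

\begin{lemma}\label{lem:scale}
For every sufficiently small constant $k_0$ the following hold.

(a) $V\asymp\ell\ge c$ on $(0,k_0]$. In particular $k_c>k_0$.

(b) $\eps(k)-\max(\delta,0)\to0$ as $k\to0$, uniformly over $\cW$. Moreover,
$a\le k\psi'/\psi\le2$ on $(0,k_0]$.

(c) $cn^{1/2}\le b\le Cn^{1/a}$, $\mu\le C$, and $c/n\le\eps\le2-a$. If
$\alpha\le2$, then $\eps\ge c/\ln n$.

(d) $\psi(k)\ge ck^\alpha$ for $k\le\frac34k_c$, and $\Psi(q)\ge cq^a$ for
$1\le q\le\frac34q_c$. For $q\le1$,
\begin{equation}
\Psi(q)\le Cq^2[1+\ell(q)],\qquad q^4[1+\ell(q)]^2\le Cq^{\alpha+\kappa}.
\label{eq:smallq}
\end{equation}

(e) There is a constant $\eta>0$ such that, for $0<q\le\frac34q_c$ and complex
$q'$ in the disc $\mathbb D_q=\{|q'-q|\le\eta q\}$,
\[
|\Psi(q')-\Psi(q)|\le\tfrac12\Psi(q),\qquad
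|q'^2-q^2|\le\tfrac12q^2,\qquad
|\ell(q')|\le C(1+|\ell(q)|).
\]
\end{lemma}

\begin{proof}
(a) By Eq.~(\ref{eq:class}), $w\ge c|x|^{-1-\alpha}$ for $|x|\ge R_1=2K^2$. So
for $k\le1/(2R_1)$,
\[
1-\tilde w(k)\ge ck^2\int_{R_1}^{1/k}x^{1-\alpha}dx\ge ck^2\ell(k).
\]
Also $\ell(k)\ge\ell(1/2)\ge c$, and Lemma~\ref{lem:cf} gives
$|1-\tilde w-\psi|\le Ck^4\ell$. Hence $V\ge c\ell$ for small $k$. The upper
bound is immediate.

(b) By definition and by (a),
\begin{equation}
\frac1{\eps(k)}=\frac BAk^\delta+\int_k^1t^{\delta-1}dt
\asymp\int_k^1t^{\delta-1}dt .
\label{eq:eps}
\end{equation}
Consider any sequence with $k\to0$ and $\delta\to\bar\delta$. If $\bar\delta>0$,
the equality gives $\eps(k)\to\bar\delta$. If $\bar\delta\le0$, the integral
diverges by Fatou's lemma, so $\eps(k)\to0$. This proves uniform convergence.
Hence $0<\eps(k)\le2-a$ for small $k$.

(c) By (b), $\psi$ increases on $(0,k_0]$ and $\psi\le Ck^a$ there. So $b$ exists
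for large $n$, and $b\le Cn^{1/a}$. The relation $b^2=nV(1/b)\ge cn$ gives the
lower bound on $b$ and the bound on $\mu$. By Eq.~(\ref{eq:eps}),
$1/\eps\le C\max(1,b^{-\delta})\ln b$. For $\delta\ge0$ this is at most
$C\ln n$. For $\delta<0$ we have $V(1/b)\le C\ln b$, so $b^2\le Cn\ln n$. Since
$|\delta|\le\alpha_1-2<2$, we get $1/\eps\le Cn$.

(d) For $k\le\frac34k_c$,
\begin{equation}
V(k)\ge V(k)-V(4k/3)\ge ck^{-\delta},
\label{eq:Vlow}
\end{equation}
which is the first claim. For $1\le q\le k_0b$, part (b) and $\Psi(1)=1$ give
$\Psi\ge q^a$. For larger $q$, part (c) gives
$\Psi\ge cn(q/b)^\alpha\ge cb^a(q/b)^a$. Finally, for $q\le1$ we have
$q^2\ell(q)\le q^{\min(\alpha,2)}\ln(1/q)$, and
$2\min(\alpha,2)\ge\alpha+2\kappa$. This gives Eq.~(\ref{eq:smallq}).

(e) For $|k'-k|\le\eta k$ we have $|\ell(k')-\ell(k)|\le C\eta k^{-\delta}$. By
Eq.~(\ref{eq:Vlow}), $V(k')=V(k)(1+O(\eta))$, which gives the first bound for
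small $\eta$. The second is clear. The third follows from
$q^{-\delta}=1+\delta\ell(q)$.
\end{proof}

\section{The Remainder of the Series}
\label{app:rem}

\subsection{A Decay Estimate}

Say that a function $f$ on $(0,\infty)$ has \emph{size} $\Sigma$ if
\[
|q^jf^{(j)}(q)|\le\Sigma\,q^{\alpha+\kappa}e^{-cq^a},\qquad0\le j\le5 .
\]
Then
\begin{equation}
|\cC f(z)|\le C\Sigma\,\omega(z).
\label{eq:decay}
\end{equation}
This is clear for $|z|\le1$. For $z>1$, the part $f(q)\chi(qz)$ contributes at
most $C\Sigma z^{-1-\alpha-\kappa}$. We integrate the other part by parts five
times, and obtain at most
$C\Sigma z^{-5}\int_{1/(2z)}^\infty q^{\alpha+\kappa-5}dq$. This has the same
order, because $\alpha+\kappa\le4-\kappa$.

For a holomorphic $f$, Cauchy's estimates reduce the definition of size to a
bound on $|f|$ over the discs $\mathbb D_q$. Multiplication by $\chi(q/q_1)$ or
$1-\chi(q/q_1)$ changes the size by a factor independent of $q_1$. In that case
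the bound is needed only for $q$ in the support of the cutoff.

\subsection{The Absolute Error}

\begin{lemma}\label{lem:abs}
There are constants $c_*,C$, independent of $M$, such that for $1\le M\le c_*n$,
\begin{equation}
b\,|w_n(bz)-w_{n,M}(bz)|\le(CM/n)^M\omega(z).
\end{equation}
\end{lemma}

\begin{proof}
Fix $q\le\frac34q_c$, and write $k=q/b$ and $\Psi=\Psi(q)$. Put
\[
S=2(\mu q^2+\Psi),\qquad t_q=\tau\Psi/S^2,\qquad \tau=\min(r_0,1/(4C_0)).
\]
For $q'\in\mathbb D_q$ let $X=\mu q'^2$ and $Y=\Psi(q')$. By
Lemma~\ref{lem:scale}(e), $|X|+|Y|\le S$ and $|e^{-Y}|\le e^{-\Psi/2}$. For
$|t|\le t_q$ we have $|t|S\le r_0$, so Eq.~(\ref{eq:Hbound}) gives
$|H(tX,tY)/t|\le\Psi/4$. Apply Cauchy's estimate in $t$ to
$\exp[H(tX,tY)/t]-1$. This gives
\begin{equation}
\big|e^{-Y}n^{-r}P_r(X,Y)\big|\le(nt_q)^{-r}\,\Psi e^{-\Psi/4},\qquad r\ge1 .
\label{eq:term}
\end{equation}
We split the Fourier integral with $\chi_0(q)=\chi(2q/(k_0b))$. Note that
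$\chi_c=1$ on the support of $\chi_0$.

\emph{Small $k$.} For $k\le k_0$, Lemma~\ref{lem:scale}(a) gives $S\le C\Psi$.
Therefore $1/(nt_q)\le C\Psi/n=C\psi(k)$. This constant does not grow when $k_0$
is decreased, so we may fix $k_0$ such that $nt_q\ge2$. The series (\ref{eq:P})
then converges at $t=1/n$. By Eq.~(\ref{eq:H}), $e^{-Y}$ times its sum is the
analytic continuation of $\tilde w(q/b)^n$. By Eq.~(\ref{eq:term}), the terms
with $r\ge M$ add up to at most
\begin{equation}
2(C\Psi/n)^M\Psi e^{-\Psi/4}\le(CM/n)^M\Psi^2e^{-\Psi/8}.
\label{eq:low}
\end{equation}
By Lemma~\ref{lem:scale}(d), $\chi_0$ times this remainder has size $(CM/n)^M$.

\emph{Large $k$, the approximation.} On the support of $(1-\chi_0)\chi_c$ we have
$k\ge k_0/4$ and $\psi\ge ck^\alpha\ge c$. Hence
\[
\frac1{nt_q}=\frac{4(k^2+\psi)^2}{\tau\psi}\le e^{C\psi}.
\]
For small $c_*$ and $r\le c_*n$, this gives $(nt_q)^{-r}\le e^{\Psi/8}$. The
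terms with $r<M$ then add up to at most $n(1+\Psi)e^{-\Psi/8}$. Since
$\Psi\ge c(n+q^a)$ here, this part has size $Ce^{-cn}$.

\emph{Large $k$, the exact PDF.} We use three facts for $k\ge k_0/4$. First,
$|\tilde w(k)|\le1-c$, because $w\ge c$ on $[R_1,R_1+1]$. Second,
$\int|\tilde w|^2dk\le2\pi K$ by Plancherel's theorem. Third, the first five
derivatives of $\tilde w$ are bounded. To see the last fact, write $w$ as a
compactly supported function plus $v(x)=w(x)[1-\chi(|x|/4K)]$. By
Eq.~(\ref{eq:class}), $v$ is smooth and $|v^{(j)}|\le C(1+|x|)^{-1-\alpha-j}$. So
$(x^jv)^{(j)}$ has a bounded $L^1$ norm, and $k^j\tilde v^{(j)}(k)$ is bounded.

It follows that $[1-\chi_0(bk)]\tilde w(k)^n$ and its first five derivatives have
$L^1$ norms at most $Ce^{-cn}$. Its contribution to $w_n(x)$ is thus at most
$Ce^{-cn}(1+|x|)^{-5}$. Its contribution to $bw_n(bz)$ is at most
$Cbe^{-cn}\omega(z)$, and $b\le Cn^{1/a}$.

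Apply Eq.~(\ref{eq:decay}) to the first two parts and add the three
contributions. Since $(CM/n)^M\ge e^{-n/(eC)}$ for every $M$, the exponentially
small terms are absorbed by enlarging $C$.
\end{proof}

\section{The Relative Error}
\label{app:rel}

\subsection{Proof of Proposition \ref{prop:shape}}

Let $g(y)=y^je^{-y}$. Then
\begin{equation}
g(\Psi)-g(q^2)=\eps q^2\ell(q)\int_0^1g'(y_s)\,ds,\qquad y_s=(1-s)q^2+s\Psi .
\label{eq:diff}
\end{equation}
We bound this on the discs $\mathbb D_q$, using Lemma~\ref{lem:scale}(d,e). For
$1\le q\le\frac34q_c$ we have $\mathrm{Re}\,y_s\ge cq^a$ and $|y_s|\le Cq^4$. So
the difference is $O(\eps e^{-cq^a})$, even after multiplication by $q^{2i}$.

For $q\le1$ we have $|y_s|\le Cq^2(1+\ell)\le C$ and
$|g'(y_s)|\le C|y_s|^{\max(j-1,0)}$. If $m=i+j\ge2$, then $q^{2i}$ times the
difference is $O(\eps q^4(1+\ell)^2)=O(\eps q^{\alpha+\kappa})$. The omitted piece
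$(1-\chi_c)q^{2m}e^{-q^2}$ is supported in $q\ge k_0b/2$, so it has size
$Ce^{-cb^2}\le C\eps$. Equation~(\ref{eq:decay}) now proves (a).

For $i=j=0$ we have $g'(y)=-1+O(|y|)$ near zero. The same argument shows that
$\chi_ce^{-\Psi}-e^{-q^2}+\eps q^2\ell(q)\chi(q)$ has size $C\eps$. Hence
\[
U_{00}=Z+\eps J+O(\eps\omega),\qquad J=-\cC[q^2\ell(q)\chi(q)].
\]
Let $\varpi(y)=|y|^{-1-\alpha}\mathbf 1_{|y|>1}$. Equations~(\ref{eq:pareto}) and
(\ref{eq:pareto2}) with $R=1$ and $j=0$ show that $-\delta\sigma_\alpha q^2\ell(q)$
equals $\tilde\varpi(q)$ plus a power series in $q^2$ with bounded coefficients.
So $\delta\sigma_\alpha J$ equals the convolution $\varpi*\cC\chi$ plus a function
that decays faster than any power, uniformly in $\alpha$. Since $\cC\chi$ is a
Schwartz function of unit integral, the convolution is bounded and equals
$|z|^{-1-\alpha}+O(|z|^{-2-\alpha})$ for $|z|\ge1$. Recall that
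$\delta\sigma_\alpha=A/A_0$ and $\kappa<1$. This proves (b) for $U_{00}$. It
follows for $bw_n(bz)$ from Lemma~\ref{lem:abs} with $M=1$, because
$1/n\le C\eps$.

By (b), there is a constant $z_0$ such that
\begin{equation}
Z(z)+c\eps|z|^{-1-\alpha}\le bw_n(bz)\le Z(z)+C\eps|z|^{-1-\alpha}
\qquad(|z|\ge z_0).
\label{eq:twosided}
\end{equation}
Also $bw_n\le C$ everywhere. For (c) it remains to show that $bw_n(bz)\ge c$ when
$|z|\le z_0$. If this fails, it fails along a sequence with $n\to\infty$ and
$\alpha\to\bar\alpha$. Put $\beta=\min(\bar\alpha,2)$. By
Lemma~\ref{lem:scale}(b), $\eps\to2-\beta$, and hence $\Psi(q)\to q^\beta$.
Lemma~\ref{lem:scale}(d) and dominated convergence show that $U_{00}$ tends
uniformly to the symmetric stable PDF of index $\beta$. By Lemma~\ref{lem:abs},
so does $bw_n(bz)$. That PDF is continuous and strictly positive, being a scale
mixture of Gaussians. This is a contradiction. \qed

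\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:sharp}}

Proposition~\ref{prop:shape}(c) gives $bw_n(bz)\ge c\eps\omega\ge c\omega/n$.
Dividing Lemma~\ref{lem:abs} by this bound proves Theorem~\ref{thm:main}(ii). The
exponential bound follows with $c_1=\min(c_*,1/(eC))$.

Now fix $M$. Applying (ii) at order $M+1$ gives
\begin{equation}
\cE_{n,M}=n^{-M}\Big[\sup_z\frac{|W_M(z)|}{bw_n(bz)}+O(1)\Big].
\label{eq:next}
\end{equation}
All monomials of $P_M$ have degree at least two, and the part of top degree is
$P_1^M/M!$. So Proposition~\ref{prop:shape}(a) gives
\begin{equation}
W_M(z)=\Big[\frac{P_1(\mu,1)^M}{M!}\Big(\frac z2\Big)^{4M}
+O\big((1+|z|)^{4M-2}\big)\Big]Z(z)+O(\eps\omega).
\label{eq:WM}
\end{equation}
For every fixed $m$ we also have
\begin{equation}
(1+|z|)^{2m}Z(z)\le C\Lambda^m\,bw_n(bz).
\label{eq:shoulder}
\end{equation}
For $z^2\le8\Lambda$ this follows from $Z\le Cbw_n$. For $z^2>8\Lambda$ we have
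$e^{-z^2/8}<\eps$, so the left side is at most $C\eps(1+|z|)^{-1-\alpha}$.
Equations~(\ref{eq:next})--(\ref{eq:shoulder}) prove Theorem~\ref{thm:main}(i).

Next let $\alpha\to2$. Then $\eps\to0$ and $\Lambda\to\infty$. Also
$\mu\le C/\ell(1/b)\to0$, so $P_1(\mu,1)\to-1/2$. By Eq.~(\ref{eq:shoulder}), the
error terms in Eq.~(\ref{eq:WM}) contribute $O(\Lambda^{2M-1})$ to the supremum.
It remains to show that
\[
Q(z)=(z/2)^{4M}\frac{Z(z)}{bw_n(bz)}
\]
satisfies $\sup Q\sim\Lambda^{2M}$. The function $Q$ is bounded for $|z|\le z_0$.
For $|z|\ge z_0$ we use Eq.~(\ref{eq:twosided}) and fix $\xi\in(0,1)$. If
$z^2/4\le(1+\xi)\Lambda$, then $Q\le[(1+\xi)\Lambda]^{2M}$. For larger $|z|$ we
have $Q\le C\eps^{-1}|z|^{4M+5}e^{-z^2/4}$, which tends to zero uniformly. At
$z^2/4=(1-\xi)\Lambda$ we have $Z\asymp\eps^{1-\xi}$, so $bw_n/Z\to1$ and
$Q\sim[(1-\xi)\Lambda]^{2M}$. Letting $\xi\to0$ proves the claim. At $\alpha=2$
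we have $1/\eps=B/A+\ln b\asymp\ln n$, so $\Lambda\sim\ln\ln n$.

Finally, fix $w$ with $\alpha<2$. Then $\Lambda$ is bounded, and
Theorem~\ref{thm:main}(i) at order $M+1$ improves the $O(1)$ in
Eq.~(\ref{eq:next}) to $O(1/n)$. Since $\mu\to0$ and $\eps\to\delta$, the function
$W_M$ tends to $\cC[P_M(0,q^\alpha)e^{-q^\alpha}]$. This is not identically zero,
because $P_M(0,Y)$ has leading coefficient $(-1/2)^M/M!$. As $bw_n\le C$, the
order $n^{-M}$ is attained. \qed

\section{The Lower Bound for Fractional Approximations}
\label{app:nogo}

We use the \L ojasiewicz inequality in the following form
\cite[Theorem 6.4]{BM}. Let $I$ and $p$ be real analytic near a compact box in
$\mathbb R^d$, and suppose that $p$ vanishes wherever $I$ vanishes in the box.
Then $|I|\ge c|p|^L$ on the box, for some $c,L>0$. In this appendix constants
may also depend on $N$ and $\Omega$.

\subsection{A Determinant Estimate}

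Put $h=1/(4N)$. There is a constant $g_0=g_0(N)$ with the following property. If
a real function $g$ satisfies $|g''|\ge g_0$ on $[t,t+\frac12]$, with $g''$
continuous, then
\begin{equation}
\det\big[e^{g(t+(i+j)h)}(1+\vartheta_{ij})\big]_{i,j=0}^N\ne0
\qquad\text{whenever all }|\vartheta_{ij}|\le\tfrac12 .
\label{eq:det}
\end{equation}
Suppose first that $g''\ge g_0$. Exchanging an inverted pair in a permutation
$\varrho$ increases $\sum_ig(t+(i+\varrho(i))h)$ by at least $g_0h^2$. So the
identity term of the determinant exceeds each other term in modulus by a factor
of at least $3^{-N-1}e^{g_0h^2}$. Choose $g_0$ such that this factor exceeds
$(N+1)!$. If $g''\le-g_0$, the order-reversing permutation dominates in the same
way.

\subsection{Proof of Theorem \ref{thm:nogo}}

In the window $|\delta|\le\Omega/\ln n$ we have $\ln b\asymp\ln n$ and
$b^\delta\asymp1$. Equation~(\ref{eq:eps}) then gives
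\begin{equation}
\eps\asymp\frac1{\ln n},\qquad
\eps-\delta=\eps\,b^{-\delta}\Big(1-\frac{\delta B}A\Big)\asymp\frac1{\ln n}.
\label{eq:window}
\end{equation}
Let $\zeta=\int|w_n-f|\,dx+1/n$. We may assume that $\zeta$ is smaller than a
suitable constant. Put $q=e^t$ with $0\le t\le1$. On this range $\Psi\le C$, and
Eq.~(\ref{eq:low}) with $M=1$ gives $\tilde w(q/b)^n=e^{-\Psi}+O(1/n)$. Therefore
$\tilde f(q/b)=e^{-\Psi}(1+O(\zeta))$.

The exponent $s(q/b)^\beta$ in Eq.~(\ref{eq:frac}) is an affine function of $t$
plus $\lambda\phi_\beta(t)$, where
\[
\lambda=sb^{-\beta}\beta^2\ge0,\qquad
\phi_\beta(t)=\frac{e^{\beta t}-1-\beta t}{\beta^2}.
\]
Absorb the affine part into the sum in Eq.~(\ref{eq:frac}). We obtain
\begin{equation}
\Pi(t)=e^{g(t)}\big(1+O(\zeta)\big),\qquad
g(t)=\lambda\phi_\beta(t)-e^{2t}\Big[1+\eps\,\frac{e^{-\delta t}-1}\delta\Big],
\label{eq:Pi}
\end{equation}
where $\Pi$ is an exponential polynomial whose translates span a space of
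dimension at most $N$. Hence $\det[\Pi(t+(i+j)h)]_{i,j=0}^N=0$ for all $t$.

For large $n$ we have $\eps\le1$ and $|\delta|\le1$. Then $g''\ge\lambda-C$ on
$[0,1]$, with an absolute constant $C$. So Eq.~(\ref{eq:det}) forces
$\lambda\le\lambda_0(N)$. The parameters $(\lambda,\beta,\eps,\delta)$ thus lie
in the box $[0,\lambda_0]\times[0,2]\times[0,1]\times[-1,1]$. Regard them as
independent variables, and define
\[
\Delta(t)=\det\big[e^{g(t+(i+j)h)}\big]_{i,j=0}^N,\qquad
I(\lambda,\beta,\eps,\delta)=\int_0^{1/2}\Delta(t)^2dt .
\]
The function $I$ is real analytic on $\mathbb R^4$. At the actual values of the
parameters, Eq.~(\ref{eq:Pi}) gives $I\le C\zeta^2$.

We claim that $I>0$ at every point of the box where $\eps(\eps-\delta)\ne0$. For
$\delta\ne0$,
\[
g''=\lambda e^{\beta t}-4\Big(1-\frac\eps\delta\Big)e^{2t}
-\alpha^2\frac\eps\delta\,e^{\alpha t}.
\]
The last two terms are nonzero and have distinct exponents, both at least $1$.
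The first term can cancel at most one of them. For $\delta=0$, the expression
$g''$ contains the term $4\eps te^{2t}$, which dominates. In both cases
$|g''|\to\infty$ as $t\to\infty$. By Eq.~(\ref{eq:det}), $\Delta(t)\ne0$ for
large $t$. Being analytic in $t$, $\Delta$ does not vanish identically on
$[0,\frac12]$, and the claim follows.

The \L ojasiewicz inequality now gives $I\ge c|\eps(\eps-\delta)|^L$, with $L$
depending only on $N$. By Eq.~(\ref{eq:window}), $\zeta\ge c(\ln n)^{-L}$. The
term $1/n$ in $\zeta$ is negligible against this bound. \qed

\section{Proof of Theorem \ref{thm:general}}

Choose $k_0\le1/K$ and then $\delta_*\le\frac12$ so small that
$\ell(k_0)\ge2K^2$ and $k_0^\theta\le\frac18$. On $(0,k_0]$ we then have
$A\ell/2\le V\le2A\ell$ and $|\rho_1|+|\rho_2|\le\psi/4$. This is
Lemma~\ref{lem:scale}(a). The rest of that lemma uses only (a) and the bounds on
$A$ and $B$, so it holds as well, after decreasing $k_0$.

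Write $k=q/b\le k_0$. Since $n\le Cb^2$, the function $n\rho_1$ and its image
under $q\partial_q$ are $O(b^{-\theta}q^{2+\theta})$. Those of $n\rho_2$ are
$O(b^{-M\theta}q^{2+M\theta})$. By Taylor's formula,
\[
\mathcal R=e^{n\rho_1+n\rho_2}-\sum_{j<M}\frac{(n\rho_1)^j}{j!}
\quad\text{satisfies}\quad
|\mathcal R|+q|\partial_q\mathcal R|\le Cb^{-M\theta}q^2(1+q)^Ce^{\Psi/4}.
\]
The prefactor $\exp[-\Psi-inA'b^{-\alpha}q^\alpha]$ has modulus $e^{-\Psi}$.
Moreover, $nb^{-\alpha}=\eps/A\le C$ and $0\le q\Psi'\le2\Psi$. It follows that
$\chi(k/k_0)\tilde w^n-\tilde f$ and its $q$-derivative have $L^2(dq)$ norms at
most $Cb^{-M\theta}$.

For $k\ge k_0/2$ we have $|\tilde w|\le1-c$. Indeed, $w$ has mass at least
$\frac12$ on $[-2K,2K]$. Since $w\le K$, at most $\frac14$ of this mass lies
where $\cos(kx-\varphi)>1-c$, for small $c$ and any phase $\varphi$. Also
$|\tilde w'|\le K$ and $\int|\tilde w|^2dk\le2\pi K$. So
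$[1-\chi(k/k_0)]\tilde w^n$ and its $q$-derivative have exponentially small
$L^2(dq)$ norms.

The Cauchy-Schwarz inequality and Plancherel's theorem give
$\|v\|_1\le C(\|\tilde v\|_2+\|\tilde v'\|_2)$. Apply this to
$v(z)=b[w_n(bz)-f(bz)]$, and use $b\ge cn^{1/2}$. \qed

\end{document}
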